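\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\title{Counterexamples to Gale's conjecture\\ in every dimension $n\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gale conjectured in 1953 that, among the sets of unit diameter in $\R^n$, the ball is the hardest to divide into $n+1$ parts of small diameter. Voronov recently found counterexamples for $3\leq n\leq 6$ by computer; in $\R^3$ his set forces a part of diameter greater than $0.88928$. We describe a set in $\R^3$, made of three half-ellipses and two balls, whose optimal partition into four parts has largest diameter exactly $4\sqrt6/11=0.89072\dots$. We also improve the bounds for $n=4,5,6$ and give the first counterexamples for $n=7,8$. The conjecture thus fails for every $n\geq3$. None of the proofs relies on a computer.
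\end{abstract}

\section{Introduction}

Borsuk~\cite{borsuk} asked whether a bounded set in $\R^n$ can always be divided into $n+1$ parts of smaller diameter. Kahn and Kalai~\cite{KK} gave a negative answer in high dimensions, and a recent preprint of OpenAI~\cite{OpenAI} does so for all $n\geq9$. The question is open for $4\leq n\leq8$; see~\cite{kalai} for a survey.

In the quantitative version of the problem one looks for the least number $\beta_{n,m}$ such that every set of unit diameter in $\R^n$ can be divided into $m$ parts of diameter at most $\beta_{n,m}$. Gale~\cite{gale} proved that $\beta_{2,3}=\sqrt3/2$, which is the value for the disk, and conjectured that the ball is extremal in all dimensions. Voronov~\cite{voronov} refuted this for $3\leq n\leq6$ with finite sets found by numerical optimization and checked by computer. In three-dimensional space the best bounds so far were
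\[
0.88928<\beta_{3,4}\leq0.9654\ldots
\]
The lower bound comes from his set of $101$ points. The upper bound is a refinement, reported in~\cite{voronov}, of the bound in~\cite{TPV}. Voronov also posed the problem of disproving Gale's conjecture for every $n\geq3$ by a geometric construction, with no enumeration of colorings~\cite[Problem~1]{voronov}.

In this paper we prove that $\beta_{3,4}\geq4\sqrt6/11=0.89072\dots$ and solve that problem. The lower bound for $\beta_{n,n+1}$ is improved in each of the dimensions $3\leq n\leq8$. The exact value of $\beta_{3,4}$ remains unknown.

\paragraph{Sources of the ideas.} Our three-dimensional set was suggested by the coordinates in~\cite{voronov}: the three long arcs observed there run close to our half-ellipses. For $n\geq4$ we use the set of rank-one projectors, as in~\cite{KK,OpenAI}, and its projections. The five-dimensional set of this kind was used by Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} in Gr\"unbaum's problem on coverings by balls; we show that a partition of it given there is optimal. Examining the circle around a point where three colors meet is a familiar device in the Hadwiger--Nelson problem (see, e.g., \cite{CJW,voronov7}). Lemma~\ref{lem:tight} below, needed only for $n=4$ and $n=8$, is due to OpenAI~\cite{OpenAI}. We include a proof, with two steps shortened, to keep the paper self-contained.

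\section{Preliminaries}

\begin{definition}
For a bounded set $A\subset\R^n$ of positive diameter, $\beta_m(A)$ is the infimum of $\max_i\diam A_i/\diam A$ over all coverings $A\subseteq A_1\cup\dots\cup A_m$. We put $\beta_{n,m}=\sup_A\beta_m(A)$.
\end{definition}

\begin{conjecture}[Gale~\cite{gale}]
The ball $B^n$ satisfies $\beta_{n+1}(B^n)=\beta_{n,n+1}$ for all $n\geq2$.
\end{conjecture}

Cutting the ball into cones over the facets of an inscribed regular simplex gives $\beta_{n+1}(B^n)\leq\sigma_n$ (see~\cite{santalo,voronov}), where
\[
\sigma_n^2=\frac{n+1}{n+2}\quad(n\text{ even}),\qquad
\sigma_n^2=\frac12+\frac12\sqrt{\frac{n-1}{n+3}}\quad(n\text{ odd}).
\]
For odd $n$ we have $1-\sigma_n^2=2/\bigl(n+3+\sqrt{(n-1)(n+3)}\bigr)$. Therefore
\begin{equation}\label{eq:sigma}
\sigma_n^2\leq1-\frac1{n+2},\quad\text{with strict inequality for odd }n.
\end{equation}

\begin{theorem}\label{thm:main}
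There is a set $X\subset\R^3$, the union of three half-ellipses and two balls, with
\[
\beta_4(X)=\frac{4\sqrt6}{11}=0.89072\ldots
\]
\end{theorem}

Write $N_k=k(k+1)/2$.

\begin{theorem}\label{thm:all}
For every $n\geq3$ we have $\beta_{n,n+1}>\sigma_n\geq\beta_{n+1}(B^n)$. Moreover:
\begin{enumerate}
\item[(a)] if $k\geq3$ and $n\geq N_k-1$, then some subset $A$ of a sphere in $\R^n$ satisfies $\beta_{n+1}(A)\geq\sqrt{1-1/k^2}$; in particular, $\beta_{n,n+1}\geq2\sqrt2/3$ for $n\geq5$;
\item[(b)] $\beta_{8,9}\geq\sqrt{1-(1+\sqrt6)^{-2}}=0.95705\ldots$;
\item[(c)] $\beta_{4,5}\geq\sqrt{0.835}=0.91378\ldots$
\end{enumerate}
\end{theorem}

Our sets are compact and have unit diameter. An $\varepsilon$-net $A'$ of such a set $A$ satisfies $\beta_m(A')\geq\beta_m(A)-2\varepsilon$, so there are also finite counterexamples in every dimension $n\geq3$.

To prove that $\beta_m(A)\geq t$, we suppose that $A$ is covered by $m$ closed sets of diameter less than $t$. The \emph{colors} of a point are the indices of the sets containing it; a point may have several. Two points are \emph{far} from each other if their distance is at least $t$. Such points have no color in common.

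\section{Constructions}

\subsection{Three half-ellipses}

Let $v_1,v_2,v_3\in\R^2$ be the vertices of an equilateral triangle with unit side centered at the origin, so that $\|v_j\|^2=1/3$ and $\ip{v_i}{v_j}=-1/6$ for $i\neq j$. Consider the arcs
\[
\gamma_j(s)=\bigl(\sqrt{1-s^2}\,v_j,\;s/2\bigr)\in\R^3,\qquad -1\leq s\leq1,
\]
which join the poles $(0,0,\pm1/2)$. Let $B_\pm$ be the closed ball of radius $1/3$ centered at $o_\pm=(0,0,\pm1/6)$, and put
\[
X=\gamma_1\cup\gamma_2\cup\gamma_3\cup B_+\cup B_-.
\]
With $c=\sqrt{1-s^2}$ and $c'=\sqrt{1-s'^2}$, a direct calculation gives
\begin{align}
\|\gamma_i(s)-\gamma_j(s')\|^2&=1-\tfrac16(c-c')^2-\tfrac14(s+s')^2\qquad(i\neq j),\label{eq:arcs}\\
\|\gamma_j(s)-o_\pm\|^2&=\tfrac49-\tfrac1{12}(1\pm s)^2.\label{eq:centers}
\end{align}
For $i=j$ the right-hand side of~\eqref{eq:arcs} must be decreased by $cc'$. It follows that $\diam X=1$.

\subsection{Projectors and their projections}

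Let $\Sym_k\cong\R^{N_k}$ be the space of real symmetric $k\times k$ matrices with the Frobenius norm. For $x\in S^{k-1}$ (the sphere of radius one) put $V(x)=xx^{\mathsf T}/\sqrt2$. Then
\[
\|V(x)-V(y)\|^2=1-\ip xy^2.
\]
For $r\geq0$ let
\[
V_{k,r}=\{(V(x),0):x\in S^{k-1}\}\cup\{(0,e_i/\sqrt2):1\leq i\leq r\}\subset\Sym_k\oplus\R^r.
\]
This set has diameter $1$. It lies on a sphere in the hyperplane $\tr A+\sum y_i=1/\sqrt2$, whose dimension is $N_k+r-1$.

Let $W(x)$ be the orthogonal projection of $V(x)$ along the traceless matrix $e_1e_1^{\mathsf T}-\frac1k\mathrm{Id}$, whose squared norm is $(k-1)/k$. The points $W(x)$ lie in an affine space of dimension $N_k-2$, and
\begin{equation}\label{eq:g}
\|W(x)-W(y)\|^2=1-g(x,y),\qquad g(x,y)=\ip xy^2+\frac{k}{2(k-1)}(x_1^2-y_1^2)^2.
\end{equation}
We call $x_1$ the \emph{height} of $x$ and $\arcsin x_1$ its \emph{latitude}. Our examples in $\R^4$ and $\R^8$ are the images $W(Z)$ of equatorial zones $Z=\{|x_1|\leq\mathrm{const}\}$ in $S^2$ and $S^3$. Both have diameter $1$, and the first is a M\"obius band. We denote by $\pi$ the retraction that moves a point other than a pole along its meridian to the nearest point of $Z$.

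\section{Results}

Table~\ref{tab:results} lists the bounds proved in this section.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $\sigma_n$ & bound in~\cite{voronov} & new bound & set\\
\hline
3 & $0.88807\ldots$ & $0.88928\ldots$ & $0.89072\ldots$ & $X$\\
4 & $0.91287\ldots$ & $0.91314\ldots$ & $0.91378\ldots$ & $W(Z)$, $Z\subset S^2$\\
5 & $0.92387\ldots$ & $0.92576\ldots$ & $0.94280\ldots$ & $V_{3,0}$\\
6 & $0.93541\ldots$ & $0.93696\ldots$ & $0.94280\ldots$ & $V_{3,1}$\\
7 & $0.94196\ldots$ & --- & $0.94280\ldots$ & $V_{3,2}$\\
8 & $0.94868\ldots$ & --- & $0.95705\ldots$ & $W(Z)$, $Z\subset S^3$\\
\hline
\end{tabular}
\caption{Lower bounds for $\beta_{n,n+1}$ and the upper bound $\sigma_n$ for the ball.}
\label{tab:results}
\end{table}

\subsection{Dimension three}

Put $t=4\sqrt6/11$ and $s_0=5/11$, so that $t^2=1-s_0^2=96/121$. By~\eqref{eq:arcs}, the points $\gamma_1(s_0),\gamma_2(s_0),\gamma_3(s_0)$ and the south pole form a regular tetrahedron with edge $t$. The next lemma deforms this tetrahedron.

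\begin{lemma}\label{lem:arcs}
For every $s\in[0,s_0]$ there are $s'\in[s_0,1]$ and $y\in B_-$ such that
\begin{enumerate}
\item[(i)] $\gamma_i(s)$ is far from $\gamma_j(s')$ whenever $i\neq j$;
\item[(ii)] $y$ is far from $\gamma_1(s)$, $\gamma_2(s')$ and $\gamma_3(s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=\frac5{11}\nu$ and $\lambda=1-\nu\in[0,1]$. We take
\[
s'=\tfrac5{11}+\tfrac38\lambda,\qquad h=0.61\lambda,\qquad
y=o_--\tfrac13\bigl(\sqrt3\,h\,v_1,\;\sqrt{1-h^2}\bigr).
\]

(i) The function $0.54(c+c')-(s+s')$ is concave in $\lambda$ and positive at $\lambda=0$ and $\lambda=1$. Since $s'-s=\frac{73}{88}\lambda$, we obtain
\[
0\leq c-c'=(s'-s)\frac{s+s'}{c+c'}\leq0.45\lambda.
\]
So by~\eqref{eq:arcs} it is enough to check that
\[
\tfrac16(0.45\lambda)^2+\tfrac14\bigl(\tfrac{10}{11}-\tfrac7{88}\lambda\bigr)^2\leq\tfrac{25}{121}=0.2066\ldots
\]
The left-hand side is convex in $\lambda$. It equals $25/121$ at $\lambda=0$ and $0.2057\ldots$ at $\lambda=1$.

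(ii) By~\eqref{eq:centers}, for $r=s_0+x$ we have
\begin{align*}
9\bigl(\|y-\gamma_j(r)\|^2-t^2\bigr)={}&\tfrac{42}{11}x-\tfrac34x^2+6\sqrt3\,h\sqrt{1-r^2}\,\ip{v_1}{v_j}\\
&-(3r+1)\bigl(1-\sqrt{1-h^2}\bigr).
\end{align*}
Note that $1-\sqrt{1-h^2}\leq0.21\lambda^2$.

For $j=1$ and $r=s$ we have $x=-\frac5{11}\lambda$ and $c\geq1-0.11\nu^2$. The expression is therefore at least $\lambda$ times
\[
-1.736-0.155\lambda+2.11(1-0.11\nu^2)-0.21\lambda\bigl(1+\tfrac{15}{11}\nu\bigr)
\geq0.374-0.365\lambda-0.29\nu>0.
\]

For $j=2,3$ and $r=s'$ we have $x=\frac38\lambda$ and $3s'+1\leq\frac{307}{88}$. Also $c'\leq0.56(1+\nu)$, because the concave function $c'$ lies below its tangent at $\lambda=1$. The expression is at least $\lambda$ times
\[
\tfrac{63}{44}-\tfrac{27}{256}\lambda-0.592(1+\nu)-0.733\lambda\geq0.8398-0.839\lambda-0.592\nu>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
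\emph{Lower bound.} Suppose that $X$ is covered by four closed sets of diameter less than $t$. Call $\{\gamma_j(s):|s|\leq s_0\}$ the middle part of $\gamma_j$. For $|s|\leq s_0$ the points $\gamma_1(s),\gamma_2(s),\gamma_3(s)$ are pairwise far.

Assume first that every point of the middle parts has only one color. By connectedness each middle part is monochromatic, and the three colors are different. Each pole is far from an endpoint of every middle part, so both poles have the fourth color. But the poles are at distance $1$.

Hence some point of a middle part has at least two colors. By symmetry we may assume that $\gamma_1(s)$, with $0\leq s\leq s_0$, has colors $0$ and $1$. Then $\gamma_2(s)$ and $\gamma_3(s)$ have the remaining colors, say $2$ and $3$ respectively. Take $s'$ and $y$ from Lemma~\ref{lem:arcs}. The point $\gamma_2(s')$ is far from $\gamma_1(s)$ and $\gamma_3(s)$, so it has color $2$. In the same way $\gamma_3(s')$ has color $3$. Now $y$ is far from points of all four colors, a contradiction.

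\emph{Upper bound.} The set $X$ is covered by
\begin{align*}
A_0&=B_+\cup\{\gamma_j(s):s\geq s_0,\ j=1,2,3\},\\
A_j&=\{\gamma_j(s):s\leq s_0\}\cup\{y\in B_-:\ip{y}{(v_j,0)}\geq0\},\qquad j=1,2,3.
\end{align*}
Formulas~\eqref{eq:arcs} and~\eqref{eq:centers} give $\diam A_0\leq t$. In $A_j$, the squared distance from $\gamma_j(s)$ to a point of the half-ball is at most
\[
\tfrac59-\tfrac1{12}(1-s)^2+\tfrac19|3s+1|.
\]
This is at most $7/9<t^2$ for $s\leq-1/3$, and it increases to $t^2$ on $[-1/3,s_0]$. Finally,
\[
\|\gamma_j(s)-\gamma_j(s')\|^2\leq\tfrac23-\tfrac1{12}(s^2+s'^2)-\tfrac12ss'.
\]
The quadratic form here is indefinite, and the right-hand side is monotone along each side of the square $[-1,s_0]^2$. Its maximum on the square is therefore attained at a corner, and it equals $t^2$.
\end{proof}

\subsection{Dimensions $n\geq5$, $n\neq8$}

We begin with a standard fact.

\begin{lemma}\label{lem:multi}
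Let $k\geq2$ and $-1/k\leq a<1$. If $S^{k-1}$ is covered by finitely many closed sets, none of which contains two points with inner product $a$, then some point has at least $k$ colors.
\end{lemma}

\begin{proof}
Replace the sets by small open neighborhoods. By compactness, this creates neither a pair with inner product $a$ in one set nor a new nonempty intersection of several sets. Choose a finite partition of unity $\phi_\alpha$ whose supports $C_\alpha$ are compact and lie in distinct components of these open sets. By connectedness, $\ip xy>-1/k$ for all $x,y\in C_\alpha$.

The convex hull of $C_\alpha$ misses the origin. Otherwise Carath\'eodory's theorem gives a convex combination $\sum_{i=0}^k\lambda_ix_i=0$ with $1/(k+1)\leq\lambda_0<1$, and taking the inner product with $x_0$ yields $0>\lambda_0-(1-\lambda_0)/k\geq0$. So there is a vector $z_\alpha$ with $\ip{z_\alpha}x>0$ on $C_\alpha$.

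The map $G(x)=\sum\phi_\alpha(x)z_\alpha$ satisfies $\ip{G(x)}x>0$. Hence $G/\|G\|$ is homotopic to the identity, and so it is onto. If every point had fewer than $k$ colors, its image would lie in a finite union of proper subspaces.
\end{proof}

\begin{lemma}\label{lem:tower}
If $S^{k-1}$ is covered by $N_k$ closed sets, then one of them contains two points with inner product $-1/k$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Let $k\geq2$ and suppose that there is no such pair. By Lemma~\ref{lem:multi}, some point $p$ has at least $k$ colors. The sphere $\{x:\ip xp=-1/k\}$ is then covered by at most $N_k-k=N_{k-1}$ of the sets. Its points have the form $-p/k+\sqrt{1-1/k^2}\,z$, where $z$ is a unit vector orthogonal to $p$. Two of them have inner product $-1/k$ exactly when $\ip z{z'}=-1/(k-1)$. This contradicts the statement for $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(a)]
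Let $r=n+1-N_k$, and suppose that $V_{k,r}\subset\R^n$ is covered by $n+1$ closed sets of diameter less than $\sqrt{1-1/k^2}$. Each of the $r$ isolated points is at distance $1$ from all other points. So at most $N_k$ sets cover $V(S^{k-1})$, and their preimages in $S^{k-1}$ contradict Lemma~\ref{lem:tower}.
\end{proof}

By~\eqref{eq:sigma}, the bound in~(a) exceeds $\sigma_n$ if $k^2>n+2$, and also if $k^2=n+2$ and $n$ is odd. For $k=3$ this covers $n=5,6,7$. For $n\geq9$ choose $k\geq4$ with $N_k-1\leq n\leq N_{k+1}-2$; then $n+2\leq N_{k+1}<k^2$. Thus only the dimensions $4$ and $8$ remain.

The faces of a regular dodecahedron divide $V_{3,0}$ into six parts of diameter at most $2\sqrt2/3$ \cite[Proposition~7]{ABPR}. Hence $\beta_6(V_{3,0})=2\sqrt2/3$ exactly.

\subsection{Colorings of projective spaces}\label{sec:proj}

Following~\cite{OpenAI}, we call a continuous map $f$ from $\RP^{k-1}$ to the standard simplex in $\R^m$ \emph{admissible} if the sets $S(x)=\{i:f_i(x)>0\}$ and $S(y)$ are disjoint whenever $x\perp y$. The elements of $S(x)$ are the colors of $x$. The subsets of the sets $S(x)$ are the \emph{faces} of a simplicial complex $K$, and $f$ maps into $K$. Homology and degrees are taken modulo $2$.

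Every covering of $\RP^{k-1}$ by $m$ closed sets without orthogonal pairs gives such a map. It suffices to take a fine triangulation, send each vertex to $e_i$ for one of its colors $i$, and extend simplicially.

\begin{lemma}[OpenAI~\cite{OpenAI}]\label{lem:tight}
An admissible map on $\RP^{k-1}$, $k\geq2$, uses at least $N_k$ colors. If $m=N_k$, then:
\begin{enumerate}
\item[(i)] the largest faces have $k$ elements, and $f_*[\RP^{k-1}]$ is the sum of all of them; in particular, every $(k-1)$-element face lies in an even number of them;
\item[(ii)] for $k=3$, exactly one of any two complementary triples of colors is a face, and every pair of colors lies in exactly two of these ten triples;
\item[(iii)] $k\neq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a positive semidefinite matrix $A$ put $F(A)=\int_{S^{k-1}}\|Ax\|\,f([Ax])\,dx$, where the integrand is $0$ if $Ax=0$. The positive coordinates of $F(A)$ are the colors occurring in the range of $A$. For $A\in\Sym_k$ with positive and negative parts $A_\pm$, put $\Phi(A)=F(A_+)-F(A_-)$. The ranges of $A_+$ and $A_-$ are orthogonal, so no cancellation occurs. Thus $\Phi$ is continuous, odd, positively homogeneous, and nonzero away from the origin. By the Borsuk--Ulam theorem, at least $N_k$ colors are used.

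Let $m=N_k$. Then $\Phi$ is a proper map of degree $1$ by Borsuk's theorem on odd maps. If $\Phi(A)$ has no zero coordinate, then $A$ is nonsingular, since a line in its kernel could have no color. In particular, $F$ maps the positive definite cone to the open positive orthant properly and with degree $1$.

(i) Each hyperplane $x^\perp$ carries at least $N_{k-1}$ colors, so $|S(x)|\leq k$. Equality holds somewhere, by Lemma~\ref{lem:multi} applied with $a=0$ to the sets $\{f_i\geq1/m\}$.

Let $I=S(p)$ have $k$ elements, and let $U$ be the open set $\{x:S(x)=I\}$. Let $O$ be the open orthant whose positive coordinates are those in $I$. If $\Phi(A)\in O$, then the range of $A_+$ meets $p^\perp$ only in the origin, so it is a line $x\in U$. Hence $\Phi^{-1}(O)$ consists of the matrices $a\,xx^{\mathsf T}-B$ with $x\in U$, $a>0$ and $B$ positive definite on $x^\perp$. On these matrices $\Phi$ is the composition
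\[
(x,a,B)\longmapsto(x,a,F(B))\longmapsto(\mathrm{const}\cdot a f(x),\,-F(B)).
\]
The first map has degree $1$ for each fixed $(x,a)$, by the previous paragraph applied to matrices with range in $x^\perp$. Therefore $f$ maps $U$ to the interior of the face $I$ with degree $1$. This degree is the coefficient of $I$ in $f_*[\RP^{k-1}]$.

Parts (ii) and (iii) use the following consequence of (i).

\smallskip
\noindent$(*)$\ \emph{Let $k\geq3$, $|S(p)|=k$ and $q\perp p$. If $J=S(q)$ has $k-1$ elements, then $J$ lies in at least two $k$-element faces.}
\smallskip

Indeed, by (i) applied to $p^\perp$, the class $f_*[p^\perp]$ is represented by a cycle containing $J$. The hyperplane $q^\perp$ is homologous to $p^\perp$, and it is mapped to the subcomplex spanned by the colors outside $J$. So $J$ occurs in a boundary in $K$. Hence it lies in a $k$-element face, and by (i) in a second one.

(ii) Any two lines in $\R^3$ have a common orthogonal line, so complementary triples cannot both be faces. Given a triple $T$, choose $A$ such that $\Phi(A)$ is positive on $T$ and negative elsewhere. One of $A_\pm$ has rank one, so $T$ or its complement is a face.

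Now take a pair $J$ and a triple $T\supset J$. If $T$ is not a face, its complement is $S(p)$ for some $p$. By (i), the two-element faces occurring on $p^\perp$ form a nonzero cycle on $T$, so $J$ is one of them and $(*)$ applies. In either case $J$ lies in a three-element face, and hence in at least two. There are $15$ pairs and $10$ triples, so each pair lies in exactly two.

(iii) Suppose that $k=4$. Any two four-element faces intersect, because the projective line orthogonal to two given points needs three of the ten colors. Fix such a face $I=S(p)$. By (i), for each $v\in I$ there is a face $(I\setminus\{v\})\cup\{b_v\}$ with $b_v\notin I$.

The plane $p^\perp$ carries the six colors outside $I$ and ten triples $J$ as in (ii). Each of these colors lies in five of the triples. By $(*)$, each $J$ extends to a face $J\cup\{v\}$ for at least two colors $v$, and these belong to $I$. Such a face meets $(I\setminus\{v\})\cup\{b_v\}$, so $b_v\in J$. Altogether there are $4\cdot5=20$ pairs $(J,v)$ with $b_v\in J$, so each $J$ occurs in exactly two of them.

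Fix a color $b\notin I$, and let $\mu$ be the number of $v$ with $b_v=b$. Counting the pairs $(J,v)$ with $b,b_v\in J$ gives $10=5\mu+2(4-\mu)$. This has no integer solution.
\end{proof}

\subsection{Dimension eight}

\begin{proof}[Proof of Theorem~\ref{thm:all}(b)]
Let $\delta=1/(1+\sqrt6)$, and define $\varphi\in(0,45^\circ)$ by $\cos2\varphi=\delta$. Then $w_0=\sin^2\varphi$ satisfies $\frac23w_0^2=\delta^2$. Let $Z=\{x\in S^3:x_1^2\leq w_0\}$.

We claim that $g(\pi x,\pi y)\leq\delta^2$ for all orthogonal $x,y\in S^3$ with latitudes in $[-45^\circ,45^\circ]$. We may assume that the latitudes satisfy $\alpha\geq\alpha'\geq0$. The unit vectors along the projections of $x$ and $y$ to the equator have inner product $-\tan\alpha\tan\alpha'$. There are three cases.
\begin{itemize}
\item If $\alpha\leq\varphi$, then neither point moves, and $g\leq\frac23w_0^2=\delta^2$.
\item If $\alpha'\geq\varphi$, then the new heights are equal and $|\ip{\pi x}{\pi y}|\leq\cos^2\varphi-\sin^2\varphi=\delta$.
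\item Otherwise $|\ip{\pi x}{\pi y}|\leq\sin\alpha'(\cos\varphi-\sin\varphi)\leq\delta\sin\alpha'$. With $\xi=\sin^2\alpha'/w_0\in[0,1]$ we get $g\leq\delta^2\xi+\delta^2(1-\xi)^2\leq\delta^2$.
\end{itemize}

Suppose that $W(Z)\subset\R^8$ is covered by nine closed sets of diameter less than $\sqrt{1-\delta^2}$. By the claim and~\eqref{eq:g}, their preimages under $W\circ\pi$ contain no orthogonal pairs between the latitudes $\pm45^\circ$. By compactness, the same is true in a slightly wider zone. The closure of the rest of $\RP^3$ is a cap of radius less than $45^\circ$, and we give it a tenth color. This contradicts Lemma~\ref{lem:tight}(iii).
\end{proof}

\subsection{Dimension four}

Here Lemma~\ref{lem:tight} gives no immediate contradiction. We use it to locate five points that have three colors each.

\begin{lemma}\label{lem:five}
Let $\RP^2$ be covered by six closed sets without orthogonal pairs, and let one of the colors be called special. The other five can be numbered by $\mathbb Z_5$ so that the following holds. There are unit vectors $q_j$, $j\in\mathbb Z_5$, such that $q_j$ has the colors $2j-1,2j,2j+1$ and $\ip{q_j}{q_{j+1}}>0$ for all $j$.
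\end{lemma}

\begin{proof}
Take a simplicial admissible map $f$ as in Section~\ref{sec:proj}. By Lemma~\ref{lem:tight}(ii), the pairs that form a face with the special color make up a $2$-regular graph on five vertices, that is, a $5$-cycle. Number the colors so that the complementary $5$-cycle has the edges $\{i,i+1\}$. Then the three-element faces without the special color are the sets $I_i=\{i-1,i,i+1\}$. The pair $\{j,j+1\}$ lies only in the triples $I_j$ and $I_{j+1}$.

Let $P_i$ be the set of centers of the triangles mapped onto $I_i$, each center represented by a unit vector. By Lemma~\ref{lem:tight}(i), $|P_i|$ is odd. Any two of the sets $I_i$ intersect, so the numbers
\[
\epsilon_{i,j}=\prod_{p\in P_i,\;q\in P_j}\sgn\ip pq
\]
are equal to $\pm1$. By symmetry of the inner product, $\epsilon_{i,i}=1$.

Walk from triangle to triangle across the edges colored $\{j,j+1\}$. This splits $P_j\cup P_{j+1}$ into pairs $q,q'$, each joined by a path along which $f_j>0$. Every $p\in P_{j-1}\cup P_j$ has color $j$, so $p^\perp$ misses the path. The sign of $\ip pq\ip p{q'}$ is therefore the same for all such $p$. Their number is even, whence
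\[
\epsilon_{j-1,j}\,\epsilon_{j-1,j+1}\,\epsilon_{j,j}\,\epsilon_{j,j+1}=1.
\]
Multiplying over $j$, we get $\prod_j\epsilon_{j-1,j+1}=1$.

Since all $|P_i|$ are odd, this is also the product of the signs of $\prod_j\ip{p_{j-1}}{p_{j+1}}$ over all choices $p_i\in P_i$. The number of choices is odd, so one of these signs is positive. For that choice we can take $q_j=\pm p_{2j}$ with all $\ip{q_j}{q_{j+1}}>0$.

Finally, let the mesh of the triangulation tend to zero, and pass to a subsequence along which the numbering is fixed and the $q_j$ converge. The limits have the required colors. Consecutive ones share a color, so their inner products remain nonzero.
\end{proof}

Let $Z=\{x\in S^2:|x_1|\leq2/3\}$ and $t^2=0.835$. We call $x,y\in Z$ far if $W(x)$ and $W(y)$ are far, that is, if
\[
g(x,y)=\ip xy^2+\tfrac34(x_1^2-y_1^2)^2\leq0.165.
\]
The second term is at most $4/27<0.149$, so orthogonal points of $Z$ are far.

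\begin{lemma}\label{lem:window}
Suppose that $p,q\in Z$ are not far from each other, and that no point of $Z$ is far from both. Then their heights $u,v$ satisfy $u^2,v^2<2/9$. If, moreover, $\ip pq>0$, then the angle $\Delta\in[0,180^\circ]$ between their meridians satisfies $48^\circ<\Delta<72^\circ$.
\end{lemma}

\begin{proof}
If $x$ has height $-b$ and the meridians of $x$ and $p$ form the angle $\eta$, then
\[
\ip px=\sqrt{1-b^2}\sqrt{1-u^2}\cos\eta-bu.
\]

\emph{The heights.} Suppose that $u^2\geq2/9$; by symmetry, let $u>0$. The great circle $q^\perp$ contains two points $x,x'$ of height $-2/3$, and an arc of it joins $x$ to $-x'$ inside $Z$. All points of this arc are far from $q$, so none of them is orthogonal to $p$. Hence $\ip px$ and $\ip p{x'}$ have opposite signs, say $\ip px>0$. Then $\ip px\leq(\sqrt{35}-\sqrt8)/9<0.35$, and $g(p,x)<0.35^2+1/27<0.165$. So $x$ is far from both points, a contradiction. The same argument applies to $v$.

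\emph{The lower bound for $\Delta$.} For $b=1/3$ we have $\ip px=\frac{\sqrt8}3\sqrt{1-u^2}(\cos\eta-a)$, where $|a|<0.19$. If $|\cos\eta-a|\leq0.41$, then $g(p,x)\leq\frac89\cdot0.41^2+\frac1{108}<0.165$. These angles $\eta$ form an interval $E_p$ that contains $90^\circ$ and has length at least $2\arcsin0.41>48^\circ$. Define $E_q$ in the same way.

The interval $E_p-E_q$ contains $0$ and is longer than $96^\circ$. If $\Delta\leq48^\circ$, it contains $\Delta$ or $-\Delta$. Since $x$ may be placed on either side of the meridians, in both cases some point of height $-1/3$ is far from both $p$ and $q$.

\emph{The upper bound for $\Delta$.} Suppose that $\Delta\geq72^\circ$, and put $\kappa=\cos72^\circ$. From $\ip pq>0$ we get $\cos\Delta>-2/7$, so $\Delta<120^\circ$. Also
\[
0<\ip pq\leq uv+\kappa\sqrt{(1-u^2)(1-v^2)}.
\]
If $uv\leq0$, then $g(p,q)\leq\kappa^2+1/27<0.165$, contrary to the hypothesis. So we may assume that $u,v>0$.

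Put $w=(u^2+v^2)/2$, $D=(u^2-v^2)^2/4$ and $\rho=(1-w)/w$. Then $u^2v^2=w^2-D$ and $(1-u^2)(1-v^2)=(1-w)^2-D$. By the inequality of arithmetic and geometric means,
\[
2uv\sqrt{(1-u^2)(1-v^2)}\leq\rho(w^2-D)+\rho^{-1}\bigl((1-w)^2-D\bigr).
\]
Consequently,
\[
g(p,q)\leq\bigl(w+\kappa(1-w)\bigr)^2+D\bigl(2-\kappa^2-\kappa(\rho+\rho^{-1})\bigr).
\]
If $w\leq9/64$, then $\rho\geq55/9$. In that case the coefficient of $D$ is negative, and the first term is at most $((9+55\kappa)/64)^2=0.16498\ldots<0.165$. Hence $w>9/64$.

Write $u^2=\frac9{64}+z$ and $v^2=\frac9{64}+z'$. Then $z+z'>0$ and $z,z'<\frac29-\frac9{64}<0.0816$, so $|z|,|z'|<0.0816$. Let $\eta(z)$ be $36^\circ$ minus $4.8z$ radians; this angle lies between $13^\circ$ and $58.5^\circ$. In Appendix~\ref{app:ineq} we check that
\begin{equation}\label{eq:num}
\tfrac{\sqrt5}3\sqrt{1-u^2}\,\cos\eta(z)\leq\tfrac23u+\sqrt{0.165-\tfrac34\bigl(\tfrac49-u^2\bigr)^2}.
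\end{equation}
For $b=2/3$ and $\eta\leq60^\circ$ we have $\ip px\geq\sqrt{35}/18-\sqrt8/9>0$. Together with~\eqref{eq:num}, this shows that a point $x$ of height $-2/3$ is far from $p$ whenever $\eta(z)\leq\eta\leq60^\circ$. The same holds for $q$ with $z'$ in place of $z$. Since $\eta(z)+\eta(z')<72^\circ\leq\Delta<120^\circ$, some point between the two meridians is far from both $p$ and $q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}(c)]
Suppose that $W(Z)\subset\R^4$ is covered by five closed sets of diameter less than $t$. The boundary of $Z$ has latitude $\pm41.8\ldots^\circ$. Give each point $x$ between the latitudes $\pm46^\circ$ the colors of $W(\pi x)$, and give the two remaining closed caps a special sixth color.

The retraction moves points by less than $5^\circ$. For orthogonal $x$ and $y$ we therefore have $g(\pi x,\pi y)\leq\sin^25^\circ+4/27$ if at most one of them moves, and $g(\pi x,\pi y)\leq\sin^210^\circ$ if both do. Both bounds are below $0.165$. So we obtain a covering of $\RP^2$ by six closed sets without orthogonal pairs.

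Take the vectors $q_j$ from Lemma~\ref{lem:five}. The points $\pi q_j$ and $\pi q_{j+1}$ share a color, and together they have all five colors. Hence they satisfy the hypothesis of Lemma~\ref{lem:window}. In particular, they do not lie on the boundary of $Z$, so $\pi q_j=q_j$. The longitude thus changes from $q_j$ to $q_{j+1}$ by an angle of absolute value strictly between $48^\circ$ and $72^\circ$.

The five changes must add up to a multiple of $360^\circ$. But the absolute value of their sum is less than $5\cdot72^\circ=360^\circ$. It is also greater than $3\cdot48^\circ-2\cdot72^\circ=0$, since three of the changes have the same sign. This contradiction completes the proof of Theorem~\ref{thm:all}.
\end{proof}

\section{Discussion}

Gale's conjecture is now settled in all dimensions $n\geq2$: it holds only in the plane. The values $\beta_{n,n+1}$ for $3\leq n\leq8$ are still unknown, and in dimension three the gap between $0.89072\ldots$ and $0.9654\ldots$ is wide. The best configurations from thousands of independent runs in~\cite{voronov} all have a shape similar to that of $X$. This is only numerical evidence, but it suggests the following question.

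\begin{question}
Is $\beta_{3,4}=4\sqrt6/11$?
\end{question}

Question~3 of~\cite{voronov} asks for the least dimension of a counterexample that lies on a sphere. By Theorem~\ref{thm:all}(a), this dimension is at most $5$. The sets we use for $n=3$ and $n=4$ are not spherical.

\begin{question}
Does some subset $A$ of a sphere in $\R^3$ or $\R^4$ satisfy $\beta_{n+1}(A)>\beta_{n+1}(B^n)$?
\end{question}

All our bounds are less than $1$, so they leave the Borsuk problem in dimensions $4\leq n\leq8$ open. For $n=6$ and $n=7$ we have only added isolated points to the five-dimensional example, and these two bounds seem the most likely to be improved.

\appendix
\section{Proof of inequality~\eqref{eq:num}}\label{app:ineq}

Let $u^2=\frac9{64}+z$ with $u>0$ and $|z|\leq0.0816$. We use the identity
\[
\sqrt y=a+\frac{y-a^2}{2a}-\frac{(y-a^2)^2}{2a(a+\sqrt y)^2}\qquad(a>0).
\]
Taking $a=3/8$ and using $u>0.2429$, we get $u\geq\frac38+\frac43z-3.5z^2$.

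Let $R$ be the square root on the right-hand side of~\eqref{eq:num}. Then $R^2=a^2+\frac{175}{384}z-\frac34z^2$ with $a=0.309467\ldots$ Since $R>0.2314$ and $|R^2-a^2|\leq0.517|z|$, the identity gives $R\geq0.30946+0.7363z-2.7z^2$. Hence the right-hand side of~\eqref{eq:num} is at least
\[
0.5594+1.625z-5.04z^2.
\]

By concavity, $\frac{\sqrt5}3\sqrt{1-u^2}\leq\frac{\sqrt{275}}{24}\bigl(1-\frac{32}{55}z\bigr)$. Since $\frac12\cdot4.8^2\cos58.5^\circ>6$, Taylor's formula gives $\cos\eta(z)\leq\cos36^\circ+4.8z\sin36^\circ-6z^2$. The product of these two bounds is
\[
(0.55900\ldots)+(1.6242\ldots)z-(5.280\ldots)z^2+(2.41\ldots)z^3.
\]
For $|z|\leq0.0816$ this is at most $0.5591+1.625z-5.08z^2$, which proves~\eqref{eq:num}.

\begin{thebibliography}{99}

\bibitem{ABPR}
A.~Arman, A.~Bondarenko, A.~Prymak, and D.~Radchenko.
A diameter-one set in $\R^5$ that cannot be covered by six diameter-one balls.
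arXiv:2611.08198, 2026.

\bibitem{borsuk}
K.~Borsuk.
Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are.
\emph{Fund. Math.}, 20:177--190, 1933.

\bibitem{CJW}
J.~Chybowska-Sok\'o{\l}, K.~Junosza-Szaniawski, and K.~W\c{e}sek.
Coloring distance graphs on the plane.
arXiv:2201.04499, 2022.

\bibitem{gale}
D.~Gale.
On inscribing $n$-dimensional sets in a regular $n$-simplex.
\emph{Proc. Amer. Math. Soc.}, 4:222--225, 1953.

\bibitem{KK}
J.~Kahn and G.~Kalai.
A counterexample to Borsuk's conjecture.
\emph{Bull. Amer. Math. Soc.}, 29:60--62, 1993.

\bibitem{kalai}
G.~Kalai.
Some old and new problems in combinatorial geometry I: around Borsuk's problem.
arXiv:1505.04952, 2015.

\bibitem{OpenAI}
OpenAI.
A nine-dimensional counterexample to Borsuk's covering assertion.
Preprint, \url{https://github.com/openai/math}, 2026.

\bibitem{santalo}
L.~A. Santal\'o.
Convex regions on the $n$-dimensional spherical surface.
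\emph{Ann. of Math.}, 47:448--459, 1946.

\bibitem{TPV}
A.~D. Tolmachev, D.~S. Protasov, and V.~A. Voronov.
Coverings of planar and three-dimensional sets with subsets of smaller diameter.
\emph{Discrete Appl. Math.}, 320:270--281, 2022.

\bibitem{voronov7}
V.~Voronov.
The chromatic number of the plane with an interval of forbidden distances is at least~7.
arXiv:2304.10163, 2023.

\bibitem{voronov}
V.~Voronov.
A counterexample to Gale's conjecture in $\R^3$.
arXiv:2610.28828, 2026.

\end{thebibliography}

\end{document}
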